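# A short proof of the existence of geometric extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hone and Williamson proved that, for a proper map $f\colon X\to Y$ with smooth source, the dense part of $f_*\mathbf 1_X$ depends only on the generic behaviour of $f$. Their theorem holds in every smoothly orientable Krull–Schmidt base change formalism. We prove it in this generality in under a page, using the triangle identities of two adjunctions and restriction to one point. For ordinary coefficients we give an even shorter proof. It is a dimension count on the closure of a graph, and needs no common resolution, no cycle class and no Gysin map.

## 1. The theorem

Varieties are reduced, separated and of finite type over $\mathbb C$. Let $S$ assign a triangulated category $S_X$ to each variety $X$, and adjoint pairs $f^*\dashv f_*$ and $f_!\dashv f^!$ to each morphism $f$. These functors respect identities, composition and shifts up to natural isomorphism. Being adjoints, they are additive.

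Fix $\mathbf 1\in S_{\mathrm{pt}}$. For $t\colon X\to\mathrm{pt}$, put $\mathbf 1_X=t^*\mathbf 1$ and $\omega_X=t^!\mathbf 1$. For an open immersion $j\colon U\to Y$, write $F|_U=j^*F$. We assume:

* **(S1)** $f_!\cong f_*$ for proper $f$, and $j^!\cong j^*$ for open immersions $j$.
* **(S2)** $(f_*F)|_U\cong (f_U)_*(F|_{f^{-1}U})$ for open $U$, where $f_U\colon f^{-1}U\to U$ is the restriction of $f$.
* **(S3)** $\mathbf 1_X$ is indecomposable, and in particular nonzero, if $X$ is irreducible.
* **(S4)** $\omega_X\cong\mathbf 1_X[2\dim X]$ if $X$ is smooth and irreducible.
* **(S5)** Every object of $S_X$ is a finite direct sum of objects with local endomorphism rings.

These are among the axioms of a smoothly orientable Krull–Schmidt base change formalism [HW, Definitions 2.1, 3.7, 4.1 and §3.2]. We require no compatibility between the isomorphisms above.

By *ordinary coefficients* we mean $S_X=D^b_c(X,\Lambda)$ and $\mathbf 1_X=\Lambda_X$, where $\Lambda$ is a field or a complete Noetherian local ring. Here (S5) is the standard consequence of two facts: idempotents split, and Hom groups are finitely generated over $\Lambda$ (see [Kr, Corollary 4.4]). Another example considered in [HW] is $p$-completed complex K-theory.

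Let $U\subset Y$ be open. An object of $S_Y$ is *$U$-dense* if none of its nonzero summands vanishes on $U$. It is *dense* if it is $U$-dense for every dense open $U$. To form the *$U$-dense part* of an object, decompose it into indecomposables and discard those that vanish on $U$. By the Krull–Schmidt theorem, the result is well defined up to isomorphism.

**Theorem 1.** *Let $f\colon X\to Y$ and $g\colon X'\to Y$ be proper, with $X$ and $X'$ smooth and irreducible. Let $U\subset Y$ be open, and suppose that $f^{-1}U$ and $g^{-1}U$ are nonempty and isomorphic over $U$. Then there are $A,A'\in S_Y$ with*

$$f_*\mathbf 1_X\oplus A\;\cong\; g_*\mathbf 1_{X'}\oplus A',\qquad A|_U=A'|_U=0. \tag{1}$$

*In particular, the $U$-dense parts of $f_*\mathbf 1_X$ and $g_*\mathbf 1_{X'}$ are isomorphic.*

The last sentence is the main theorem of Hone and Williamson [HW, Theorem 4.7]. In §4 we deduce their theorems on the existence and uniqueness of geometric extensions.

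## 2. Previous proofs, and what is new

Let $\Gamma\subset X\times_YX'$ be the closure of the graph of the given isomorphism. Two methods were known.

**Convolution.** McNamara [Mc, §5] treated resolutions with ordinary coefficients. Independently, Hone and Williamson [HW] proved the general theorem by the same method. One identifies $\operatorname{Hom}(f_*\mathbf 1,g_*\mathbf 1)$ with a Borel–Moore homology group of $X\times_YX'$ and constructs a fundamental class of $\Gamma$. One then checks that this class induces the given isomorphism over $U$, and lifts that isomorphism to the dense parts. In the general setting the check takes several large coherence diagrams [HW, §6.3]. This is the only earlier proof of the general theorem that I know.

**Common resolution.** The simplest earlier proof is due to Bezrukavnikov. Resolve $\Gamma$ to get a smooth $Z$ with maps $p\colon Z\to X$ and $q\colon Z\to X'$. Show that $\mathbf 1_X$ splits off $p_*\mathbf 1_Z$, do the same for $q$, and apply Krull–Schmidt.

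This is sketched for resolutions in [HW, Remark 3.16]. There the splitting is to be obtained by upgrading to sheaves a quoted injectivity theorem for the cohomology of oriented manifolds. Hone [Ho] gives full details for real varieties and $\mathbb F_2$ coefficients. He proves that fundamental classes are unique, deduces $p_*[Z]=[X]$, and concludes that the Gysin map is a retraction. His argument carries over to complex varieties with ordinary coefficients.

**This paper.** We keep Bezrukavnikov's idea of splitting both objects off a third one. For ordinary coefficients the splitting itself is a familiar statement, normally obtained from a Gysin map (see [DFS]). Our contribution is to obtain it with less.

1. *For ordinary coefficients we neither resolve $\Gamma$ nor construct a retraction.* The obstruction to splitting lies in a group that is zero by dimension. This removes the common resolution, the Gysin map and the identity $p_*[Z]=[X]$ from the Bezrukavnikov–Hone proof. The dimension bound we use is the one behind the existence of the class $[\Gamma]$ in McNamara's proof, and none of his later steps is needed.

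2. *For general $S$ we compare no orientations and check no coherence diagram.* Hone's argument is unavailable here, because orientations need not be unique and $p_*[Z]=[X]$ can fail. It fails in complex cobordism for the blow-up of $\mathbb P^2$ at a point, since the Euler characteristics $4$ and $3$ differ. We show that arbitrary isomorphisms in (S4) give a splitting.

3. *One hypothesis disappears.* The proof in [HW] takes restriction to $U$ to be a "Krull–Schmidt functor". We assume nothing of this kind (see Remark 6).

**Standard results used.**

* *Krull–Schmidt* [Kr, Theorem 4.2]. A finite decomposition into objects with local endomorphism rings is unique up to order and isomorphism.
* *Resolution* [Hi]. Every variety receives a proper birational map from a smooth variety that is an isomorphism over its smooth locus.
* *Compactification* [Na], used only in §4. Every morphism of varieties is a dense open immersion followed by a proper map.
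* *Sheaf cohomology* [Iv], used only for ordinary coefficients. We use proper base change, the vanishing $H^i_c(W,\Lambda)=0$ for a variety $W$ and $i>2\dim W$, and Poincaré–Verdier duality on a smooth irreducible $X$ of dimension $d$:

$$\operatorname{Hom}(F,\Lambda_X[n])\cong\operatorname{Hom}_{D(\Lambda)}\big(R\Gamma_c(X,F),\,\Lambda[n-2d]\big). \tag{2}$$

No result of [HW], [Mc], [Ho] or [DFS] is used.

## 3. The proof

**Lemma 2.** *Let $p\colon Z\to X$ be a proper map of irreducible varieties, with $X$ smooth, which is an isomorphism over a nonempty open set $V\subset X$. Suppose that either*

* *(a) the coefficients are ordinary, or*
* *(b) $Z$ is smooth.*

*Then $p_*\mathbf 1_Z\cong\mathbf 1_X\oplus C$ with $C|_V=0$.*

The two cases are independent. Case (b) alone gives Theorem 1 in full, and case (a) alone gives it for ordinary coefficients. Put $d=\dim X=\dim Z$.

*Proof of (a).* Complete the unit map to a triangle

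$$\Lambda_X\longrightarrow p_*\Lambda_Z\longrightarrow C\xrightarrow{\ \delta\ }\Lambda_X[1].$$

Then $C|_V=0$, so $C$ is supported on $D=X\setminus V$. Restricting the triangle to $D$ and using proper base change gives exact sequences

$$H^i_c(p^{-1}D,\Lambda)\longrightarrow H^i_c(X,C)\longrightarrow H^{i+1}_c(D,\Lambda).$$

Since $X$ and $Z$ are irreducible, $D$ and $p^{-1}D$ have dimension at most $d-1$. So $R\Gamma_c(X,C)$ has cohomology only in degrees $\le 2d-2$. As $\Lambda[1-2d]$ sits in degree $2d-1$, formula (2) gives $\operatorname{Hom}(C,\Lambda_X[1])=0$. Hence $\delta=0$ and the triangle splits. ∎

*Proof of (b).* By (S4),

$$p^!\mathbf 1_X\cong p^!\omega_X[-2d]\cong\omega_Z[-2d]\cong\mathbf 1_Z\cong p^*\mathbf 1_X .$$

So, by (S1), the object $P=p_*\mathbf 1_Z$ is isomorphic both to $p_*p^*\mathbf 1_X$ and to $p_!p^!\mathbf 1_X$. Choose any such isomorphisms. The unit and counit then give maps

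$$\mathbf 1_X\xrightarrow{\ \eta\ }P\xrightarrow{\ \varepsilon\ }\mathbf 1_X .$$

*Both maps are invertible on $V$.* By the triangle identities, $p^*\eta$ is a split monomorphism and $p^!\varepsilon$ is a split epimorphism. The inclusion $v\colon V\to X$ factors through $p$, and $v^*\cong v^!$. Hence $\eta|_V$ is a split monomorphism and $\varepsilon|_V$ is a split epimorphism. But $P|_V\cong\mathbf 1_V$ by (S2), and $\mathbf 1_V$ is indecomposable. So $\eta|_V$ and $\varepsilon|_V$ are isomorphisms.

*Their composite $e=\varepsilon\eta$ is invertible on $X$.* Choose a point $x\colon\mathrm{pt}\to X$ lying in $V$, so that $x^*e$ is invertible. The ring homomorphism

$$x^*\colon\operatorname{End}(\mathbf 1_X)\longrightarrow\operatorname{End}(\mathbf 1)\neq0$$

is surjective, because $x^*t^*\cong\mathrm{id}$. Lift $(x^*e)^{-1}$ to an element $e'$. Then $1-ee'$ and $1-e'e$ lie in the kernel, so they are nonunits. The ring $\operatorname{End}(\mathbf 1_X)$ is local by (S3) and (S5). So $ee'$ and $e'e$ are units, and therefore $e$ is a unit.

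Thus $\eta$ is the inclusion of a direct summand. Its complement $C$ vanishes on $V$, because $\eta|_V$ is invertible. ∎

*Proof of Theorem 1.* Identify $f^{-1}U$ with $g^{-1}U$ and call this variety $V$. Let $\Gamma$ be the closure of the diagonal copy of $V$ in $X\times_YX'$. It is irreducible, and proper over both $X$ and $X'$. The diagonal is closed in $V\times_UV$, so the part of $\Gamma$ over $U$ is exactly $V$.

For ordinary coefficients take $Z=\Gamma$. In general, let $Z\to\Gamma$ be a resolution that is an isomorphism over $V$. In either case the projections $p\colon Z\to X$ and $q\colon Z\to X'$ are proper, are isomorphisms over $V$, and satisfy $fp=gq$.

Lemma 2 gives $p_*\mathbf 1_Z\cong\mathbf 1_X\oplus C$ and $q_*\mathbf 1_Z\cong\mathbf 1_{X'}\oplus C'$, with $C|_V=C'|_V=0$. Therefore

$$f_*\mathbf 1_X\oplus f_*C\;\cong\;(fp)_*\mathbf 1_Z\;=\;(gq)_*\mathbf 1_Z\;\cong\;g_*\mathbf 1_{X'}\oplus g_*C'.$$

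By (S2), $f_*C$ and $g_*C'$ vanish on $U$. This proves (1). Taking $U$-dense parts of both sides proves the last assertion. ∎

## 4. Geometric extensions

Throughout this section $Y$ is irreducible.

**Corollary 3** ([HW, Theorems 1.2 and 5.1], [Mc, §5]). *With ordinary coefficients there is, up to isomorphism, a unique indecomposable $\mathscr E(Y,\Lambda)\in D^b_c(Y,\Lambda)$ with dense support that is a summand of $f_*\Lambda_X$ for every resolution $f\colon X\to Y$.*

*Proof.* Resolutions exist, and a resolution $f$ is an isomorphism over some dense open $U$. Since $(f_*\Lambda_X)|_U\cong\Lambda_U$ is indecomposable, exactly one term $\mathscr E_f$ of a decomposition of $f_*\Lambda_X$ into indecomposables is nonzero on $U$. It restricts to $\Lambda_U$, so it is the unique term with dense support. Any two resolutions $f$ and $g$ are isomorphisms over a common dense open set, so Theorem 1 gives $\mathscr E_f\cong\mathscr E_g$. ∎

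Now let $U\subset Y$ be a smooth dense open set. Let $\mathscr L\colon V\to U$ be a *geometric local system*, that is, a smooth proper surjective map. A *model* of $\mathscr L$ is a proper map $f\colon X\to Y$, with $X$ smooth, that restricts to $\mathscr L$ over $U$.

As in [HW, Theorem 4.7], from which the next statement is deduced there, we first take $V$ and $X$ irreducible.

**Corollary 4** ([HW, Theorems 1.7 and 5.6]). *There is, up to isomorphism, a unique $\mathscr E\in S_Y$ such that:*

1. *$\mathscr E|_U\cong\mathscr L_*\mathbf 1_V$;*
2. *$\mathscr E$ is $U$-dense;*
3. *$\mathscr E$ is a summand of $f_*\mathbf 1_X$ for every model $f$ of $\mathscr L$.*

*If $\mathscr L_*\mathbf 1_V$ is dense (condition (D) of [HW]), then "$U$-dense" may be replaced by "dense".*

*Proof.* Factor $V\to Y$ as a dense open immersion $V\subset\overline V$ followed by a proper map. Since $V$ is proper over $U$, it is closed in the part of $\overline V$ over $U$. Being dense, it equals that part. Resolving $\overline V$ without changing $V$ gives a model $f\colon X\to Y$.

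Let $\mathscr E$ be the $U$-dense part of $f_*\mathbf 1_X$. Property 1 follows from (S2), property 2 from the definition, and property 3 from Theorem 1.

Suppose $\mathscr E'$ also has the three properties. It is a $U$-dense summand of $f_*\mathbf 1_X$, so Krull–Schmidt gives $\mathscr E\cong\mathscr E'\oplus N$ for some $N$. Restricting to $U$ gives

$$\mathscr L_*\mathbf 1_V\cong\mathscr L_*\mathbf 1_V\oplus N|_U .$$

Counting indecomposable summands shows that $N|_U=0$. Since $\mathscr E$ is $U$-dense, $N=0$.

Finally, assume (D). Let $M$ be a nonzero summand of $\mathscr E$, and let $U'\subset Y$ be dense and open. Then $M|_U$ is a nonzero summand of $\mathscr L_*\mathbf 1_V$, so $M|_{U\cap U'}\ne0$, and hence $M|_{U'}\neq0$. Thus $\mathscr E$ is dense. Uniqueness persists because dense objects are $U$-dense. ∎

Disconnected $V$ and $X$ are allowed whenever $S$ takes finite disjoint unions to products, as every theory of sheaves does. Indeed, the components of a model that meet $V$ correspond bijectively to the components of $V$, and the remaining components contribute objects that vanish on $U$. Apply Theorem 1 to each component of $V$. The rest of the proof is unchanged.

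## 5. Two remarks

Neither remark is used above.

**Remark 5 (the reach of the dimension count).** The proof of Lemma 2(a) uses neither (S3) nor (S5). It therefore gives (1) over any commutative Noetherian ring $\Lambda$, such as $\mathbb Z$.

It cannot replace case (b) in general. Let $Z$ be the blow-up of a smooth threefold $X$ along a smooth projective curve $i\colon\Sigma\to X$. The projective bundle formula gives $C\cong i_*\mathbf 1_\Sigma[-2]$, and (S4) gives $i^!\mathbf 1_X\cong\mathbf 1_\Sigma[-4]$. Hence

$$\operatorname{Hom}(C,\mathbf 1_X[1])\cong\operatorname{Hom}(\mathbf 1_\Sigma,\mathbf 1_\Sigma[-1]).$$

In K-theory this group is $K^{-1}(\Sigma)$, which is nonzero when $\Sigma$ has positive genus, also after $p$-completion.

**Remark 6 (Krull–Schmidt functors).** In [HW, Definition 4.1], a functor $T$ is called Krull–Schmidt if it sends the Jacobson radical of $\operatorname{End}(F)$ into that of $\operatorname{End}(TF)$ for every indecomposable $F$. It is useful not to need this condition, because open restriction can violate it even with coefficients in a field $k$.

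Let $R=k[s]/(s^2)$ and $W=R\oplus R$. Consider the four subspaces

$$W_1=R\oplus0,\qquad W_2=0\oplus R,\qquad W_3=\{(r,r):r\in R\},\qquad W_4=\{(r,sr):r\in R\}.$$

Choose distinct points $y_1,\dots,y_4\in\mathbb A^1$, and let $U$ be their complement. Inside the constant sheaf on $\mathbb A^1$ with stalk $W$, let $F$ be the subsheaf of sections whose value at each $y_i$ lies in $W_i$.

The endomorphisms of $F$ are the $k$-linear endomorphisms of $W$ that preserve every $W_i$. These are the maps $(a,a)$ with $a$ commuting with $s$. So $\operatorname{End}(F)=R$, which is local with nonzero radical. Restriction embeds this ring in $\operatorname{End}(F|_U)\cong M_4(k)$, whose radical is zero.
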